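\documentclass[twocolumn,amssymb,amsmath,nofootinbib,aps,prl]{revtex4}
\begin{document}
\title{The nuclear longitudinal structure function from $F_2$ at a single $Q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at small $x$ the longitudinal structure function of a nucleus follows from the $x$ dependence of $F_2$ at one value of $Q^2$, without the slope $\partial F_2/\partial\ln Q^2$. For arbitrary bounded input distributions, leading-order DGLAP evolution gives $F_L$ as a convolution of $F_2$ with a universal kernel. The remainder is of order $\ln(1/x)$, whereas for flat inputs $F_L$ outgrows every power of this logarithm. The kernel is unique, the order of the remainder is optimal, and the construction extends order by order in $\alpha_s$. For inputs of Regge form, $F_2$ at one scale fixes the gluon and $F_L$ exactly. We also obtain, with its sharp constant, the worst-case error of the rule $R^A_{F_L}(x)\simeq R^A_{F_2}(\xi x)$. No constant $\xi$ reduces its leading term, while an explicit $x$-dependent $\xi$ removes it.
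\end{abstract}
\maketitle

More than thirty years ago, Cooper-Sarkar et al.\ [1] and Prytz [2] approximated $F_L$ and the slope of $F_2$ by the gluon density at $2.5x$ and at $2x$, respectively. Eliminating the gluon gives
\begin{equation}
F_L(x,Q^2)\simeq\frac{\partial F_2(1.25x,Q^2)}{\partial\ln Q^2}.\tag{1}
\end{equation}
Boroun [3] found that the coefficients behind Eq.~(1) hardly change for carbon and lead at $x\le10^{-3}$ in the HIJING2.0 model [4]. Taking the nuclear ratio of $F_2$ outside the derivative, he proposed
\begin{equation}
R^A_{F_L}(x)=(1.0\pm0.2)\,R^A_{F_2}(1.25x).\tag{2}
\end{equation}
Here $R^A_F=F^A/F^p$. Nuclear quantities are taken per nucleon, and $p$ denotes the free-nucleon reference.

Equation (1) has since been superseded. Relations for $F_L$ that include quarks and higher orders were given in Refs.~[5--8], and most recently by Boroun, Durand and Ha [9]. All of them need the slope, and hence data at more than one $Q^2$. Equation (2) asks for only one $Q^2$, but it does not follow from these relations, because $R^A_{F_2}$ evolves. Numerical studies show that $R^A_{F_L}$ follows the gluon ratio and can differ appreciably from $R^A_{F_2}$ [10].

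The idea that we start from is old: at small $x$ the ``$+$'' eigenmode of singlet evolution dominates, which ties the gluon to the quarks. It was used for power-like inputs in Ref.~[11] and for flat inputs in Refs.~[12--14]. The closest work is that of Kotikov and Parente [13], who separate the $\pm$ modes by expanding around the first moment. An exact separation in $x$ space meets an obstacle, since the eigenvalues have branch cuts which cancel only in the sum of the modes [15].

In this paper we prove that the branch points avoid the line through the first moment, and we use this to obtain four results. The first is a relation for $F_L^A$ at a single $Q^2$, with a remainder of optimal order, Eqs.~(18) and (19). The second is an exact uniqueness statement for inputs of Regge form. The third is the extension of the relation to higher orders, Eq.~(23). The fourth is the sharp replacement for Eq.~(2), Eqs.~(30)--(32). We work at leading twist with $n_f=3$, $4$ or $5$ massless flavors, and at leading order (LO) unless stated otherwise.

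We use the variables
\[
Y=\ln\frac1x,\qquad a=\frac{\alpha_s}{2\pi},\qquad t=\int_{Q_0^2}^{Q^2}a\,d\ln\mu^2 ,
\]
and keep $t>0$ fixed. Let $S$ and $G$ be the singlet and gluon momentum densities multiplied by $\langle e^2\rangle$. Let $N=F_2-S$ be the nonsinglet part, and put $L=F_L/a$. A subscript $0$ marks the input at $Q_0^2$. All these functions vanish for $Y<0$, and a hat denotes the transform $\hat f(\omega)=\int dY e^{-\omega Y}f(Y)$. The DGLAP and Altarelli--Martinelli equations [16] read
\begin{gather}
\partial_t\binom{\hat S}{\hat G}=P\binom{\hat S}{\hat G},\qquad
\partial_t\hat N=P_{qq}\hat N,\notag\\
\hat L=c_q\hat F_2+c_g\hat G.\tag{3}
\end{gather}
With $H=\psi(\omega+2)+\gamma_E$ and $b=\frac{11}2-\frac{n_f}3$,
\begin{align}
P_{qq}&=\frac43\Big[\frac32+\frac1{(\omega+1)(\omega+2)}-2H\Big],\notag\\
P_{gg}&=\frac6{\omega(\omega+1)}+\frac6{(\omega+2)(\omega+3)}-6H+b,\notag\\
P_{qg}&=\frac{n_f(\omega^2+3\omega+4)}{(\omega+1)(\omega+2)(\omega+3)},\notag\\
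P_{gq}&=\frac{4(\omega^2+3\omega+4)}{3\omega(\omega+1)(\omega+2)},\notag\\
c_q&=\frac8{3(\omega+2)},\quad c_g=\frac{4n_f}{(\omega+2)(\omega+3)}.\tag{4}
\end{align}
The LO evolution kernels are positive measures whose transforms are finite for all $\omega>0$. Bounded inputs therefore evolve into functions that grow more slowly than any power of $1/x$. Since $P_{qq}(0)=0$, the nonsinglet kernel has total mass one.

Eliminating $\hat G$ gives the known slope relation\footnote{Since $h=1+\omega/4+O(\omega^2)$, the first-order rescaling in Eq.~(1) is $e^{-1/4}\approx0.78$ rather than $1.25$. Shifts toward smaller $x$ already appear in Ref.~[5].} [7--9]
\begin{gather}
\hat L=\big[c_q+h\,(\partial_t-P_{qq})\big]\hat F_2,\notag\\
h=\frac{c_g}{P_{qg}}=\frac{4(\omega+1)}{\omega^2+3\omega+4}.\tag{5}
\end{gather}
We shall replace $\partial_t$ by an eigenvalue of $P$ and control the error.

To locate the branch points, define
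\[
d=P_{gg}-P_{qq},\qquad p=P_{qg}P_{gq},\qquad D=d^2+4p .
\]
Put $\omega=i\nu$ with $\nu>0$, $v=\nu^2$ and $J=-\mathrm{Im}\,d$. From $\mathrm{Im}\,H=\sum_{j\ge2}\nu/(j^2+v)$ we get
\begin{equation}
\nu J=6-\frac{22v}{(1+v)(4+v)}-\frac{6v}{9+v}
+\frac{10}3\sum_{j\ge2}\frac v{j^2+v}.\tag{6}
\end{equation}
Now $\sum_{j\ge2}(9+v)/(j^2+v)\ge1+9\sum_{j\ge3}j^{-2}>9/2$, so that
\begin{equation}
\nu J\ge6-\frac{22v}{(1+v)(4+v)}+\frac{9v}{9+v}.\tag{7}
\end{equation}
The right side exceeds $9/2$ for all $v$. Indeed, this is equivalent to $21v^3+88v^2-177v+108>0$, and the quadratic part has negative discriminant. For $v\ge3$ the right side is at least $6-22/9+9/4>11/2$. On the other hand,
\begin{equation}
v|p|=\frac{4n_f}3\sqrt{\frac v{9+v}}\;\frac{v^2+v+16}{(1+v)(4+v)}.\tag{8}
\end{equation}
For $v\ge3$ this is at most $4n_f/3$. For $v\le3$ it is at most $8n_f/9$, because $v^2+v+16\le4(4+v)$ and $2\sqrt v\le1+v$. Thus $|p|/J^2\le\max(32n_f/729,\,16n_f/363)<2/9$ for $n_f\le5$. For every real $\rho$ we have $|d^2-\rho^2|\ge J^2$, and so
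\begin{equation}
\Big|\frac{4p}{d^2}\Big|\le\frac89,\qquad |D-\rho^2|\ge\frac{J^2}9>0 .\tag{9}
\end{equation}
The case $\nu<0$ follows by conjugation.

Near the origin $p/d^2=O(\omega)$. As $|\omega|\to\infty$ with $\mathrm{Re}\,\omega\ge-\frac12$, we have $d=-\frac{10}3\ln\omega+O(1)$ and $p=O(\omega^{-2})$. By compactness there is a strip $|\mathrm{Re}\,\omega|\le\kappa<\frac12$ in which $d\ne0$ and $|4p/d^2|<1$. In this strip we define, with the principal root,
\begin{gather}
\delta=d\sqrt{1+4p/d^2},\qquad z=\tfrac12(d+\delta),\notag\\
\lambda_+=P_{qq}+z,\qquad\lambda_-=P_{qq}-p/z .\tag{10}
\end{gather}
The $\lambda_\pm$ are the eigenvalues of $P$, with $z^2-dz=p$ and $\lambda_+-\lambda_-=\delta$. The functions $z$ and $\delta$ have no zeros in the strip, and their only singularity is a simple pole at the origin. There
\begin{equation}
z=\frac6\omega-\frac{11}2-\frac{n_f}{27}+O(\omega),\qquad
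\lambda_-(0)=-\frac{8n_f}{27}.\tag{11}
\end{equation}

We shall also need the fact that \emph{$\delta$ has no meromorphic continuation to the half-plane $\mathrm{Re}\,\omega>0$}. Formula (10) continues $\delta$ up the strip and around a large arc to the positive axis. It is therefore positive at small $\omega>0$ and negative at large $\omega>0$. But a continuation would satisfy $\delta^2=D>0$ on the whole positive axis, and so could not change sign.

By direct substitution, the combinations
\begin{equation}
u_+=\hat G+\frac{P_{gq}}z\hat S,\qquad u_-=\hat S-\frac{P_{qg}}z\hat G\tag{12}
\end{equation}
obey $\partial_tu_\pm=\lambda_\pm u_\pm$. Solving for $\hat S$ gives
\begin{equation}
\hat F_2=\frac{P_{qg}}\delta e^{\lambda_+t}u_{+0}+\frac z\delta e^{\lambda_-t}u_{-0}+e^{P_{qq}t}\hat N_0 .\tag{13}
\end{equation}
We now introduce the kernel
\begin{equation}
\hat K=c_q+hz=\frac6\omega-\frac83-\frac{n_f}{27}+O(\omega),\tag{14}
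\end{equation}
which depends neither on the target nor on $Q^2$ or $Q_0^2$. Because $c_g=hP_{qg}$, the difference $\hat\Delta=\hat L-\hat K\hat F_2$ equals $-hz(u_-+\hat N)$. That is,
\begin{equation}
\hat\Delta=-hz\big[e^{\lambda_-t}\hat S_0+e^{P_{qq}t}\hat N_0\big]+c_ge^{\lambda_-t}\hat G_0 .\tag{15}
\end{equation}
The factor $e^{\lambda_+t}$, which produces the rise at small $x$, has cancelled.

To return to $x$ space we use the following rule. Let $m(\omega)$ be analytic in the strip except at $\omega=0$, and let $m=O(|\omega|^{-2/3})$ at infinity. Then for $0<\mathrm{Re}\,\omega<\kappa$ it is the transform of
\begin{equation}
\theta(y)\,\mathrm{Res}_{\omega=0}\big[e^{\omega y}m(\omega)\big]+m_1(y),\qquad e^{\kappa|y|}m_1\in L^2 .\tag{16}
\end{equation}
The first term is the inverse transform of the principal part of $m$. What remains is analytic in the strip and square integrable on vertical lines, so Plancherel's theorem on the two edges gives the bound on $m_1$. In particular $m_1$ is integrable, and convolution with it maps bounded functions to bounded functions.

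The kernel $\hat K$ and the three coefficients in Eq.~(15) are $O(\ln|\omega|/|\omega|)$, so the rule applies to them. It gives $K(y)=6\theta(y)+k(y)$, where
\begin{equation}
k(y)=\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,e^{i\nu y}\Big[\hat K(i\nu)-\frac6{i\nu}\Big]\tag{17}
\end{equation}
is exponentially localized in the sense of Eq.~(16). We thus arrive at the first result. \emph{For any target with $|S_0|,|G_0|,|N_0|\le M$, and for all $0<x<1$,}
\begin{align}
F_L^A(x,Q^2)&=\frac{\alpha_s}{2\pi}\bigg[6\int_x^1\frac{dx'}{x'}F_2^A(x',Q^2)\notag\\
&+\int_0^1\frac{dx'}{x'}\,k\Big(\ln\frac{x'}x\Big)F_2^A(x',Q^2)+\Delta\bigg],\tag{18}
\end{align}
\begin{equation}
\Big|\Delta+6\int_0^Y\!dY'\big[e^{-8n_ft/27}S_0+N_0\big]\Big|\le CM ,\tag{19}
\end{equation}
\emph{where $C$ depends only on $t$ and $n_f$.} Hence $|\Delta|\le(12Y+C)M$. For comparison, we shall see that $L\propto Y^{-1/4}e^{2\sqrt{6tY}}$ for flat inputs. The unknown input gluon contributes only a bounded amount to $\Delta$.

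The kernel is unique. Suppose that $K'$, a polynomial times $\theta(y)$ plus an exponentially localized function, also leaves a remainder bounded by a power of $Y$. Take $G_0=1$ and $S_0=N_0=0$. Then $(\hat K'-\hat K)\hat F_2$ grows at most as a power of $1/\omega$ when $\omega\to0^+$, whereas $\hat F_2\sim\mathrm{const}\cdot e^{6t/\omega}$ by Eq.~(13). The function $\hat K'-\hat K$ is meromorphic at the origin and decreases faster than any power, so it is zero.

Note that Eq.~(18) samples $F_2$ also at $x'<x$. This cannot be avoided: if $k$ vanished for $y<0$, then $\hat K$, and with it $\delta$, would be analytic for $\mathrm{Re}\,\omega>0$. The region $x'<x^2$, however, contributes only a positive power of $x$ and may be dropped.

The order $Y$ of the remainder is optimal among all methods, linear or not, that use $F_2(x',Q^2)$ for $x'\ge x^2$. To see this, fix a smooth function $\chi$ supported in $(\frac12,\frac32)$ with $\chi(1)=1$. At the final scale take $S=N=0$ and $G(Y')=Y\chi(Y'/Y)$. Evolving backward gives
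\begin{align}
\hat S_0&=\frac{P_{qg}}\delta\big(e^{-\lambda_+t}-e^{-\lambda_-t}\big)\hat G,\notag\\
\hat G_0&=\Big(\frac z\delta e^{-\lambda_+t}+\frac p{z\delta}e^{-\lambda_-t}\Big)\hat G .\tag{20}
\end{align}
These inputs vanish for $Y'<Y/2$, because $e^{-Pt}$ is analytic and of polynomial growth in the right half-plane.

We invert Eq.~(20) along $\omega=(1+i\mu)/Y$, where $\hat G\,d\omega=iY\hat\chi(1+i\mu)\,d\mu$. For $|\mu|\le Y^{1/4}$ we have $|e^{-\lambda_+t}|=O(e^{-3t\sqrt Y})$, and the factors in front of $e^{-\lambda_-t}$ are $O(\omega)$. Both coefficients of $\hat G$ are then $O((1+|\mu|)/Y)$. For $|\mu|>Y^{1/4}$ they are bounded by a fixed power of $|\mu|$, while $\hat\chi$ decreases faster than any power. Therefore $|S_0|,|G_0|\le C'$ on $[0,2Y]$, with $C'$ independent of $Y$.

Cut these functions off at $2Y$, which does not affect the evolution on $[0,2Y]$. Multiply them by $\pm M/(2C')$ and add them to the input $S_0=G_0=M/2$, $N_0=0$. The two resulting inputs lie between $0$ and $M$ and give the same $F_2$ for all $x'\ge x^2$. Since $c_g(0)=2n_f/3$, their values of $L(Y)$ differ by $(M/C')[2n_fY/3+O(1)]$. This proves the claim.

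If $F_2$ is known for all $x$, the ambiguity disappears for the usual parametrizations. We say that an input has Regge form if its transforms continue meromorphically to $\mathrm{Re}\,\omega>-\eta$ for some $\eta>0$. This covers finite sums of terms $x^\alpha\ln^jx\,(1-x)^\beta$ times functions smooth on $[0,1]$. It includes hard inputs with $\alpha<0$, and products with the HIJING2.0 ratios.

Suppose that two such inputs give the same $F_2$ at one $t>0$, and apply Eq.~(13) to their difference. Its left side vanishes, by analytic continuation also near $\omega=0$. The first term on the right is $e^{6t/\omega}$ times a function meromorphic at the origin, and the other two terms are meromorphic there. The essential singularity cannot cancel, so $u_{+0}\equiv0$. If $\hat G_0\not\equiv0$, then $z=-P_{gq}\hat S_0/\hat G_0$ continues $\delta=2z-d$ meromorphically to the right half-plane, which is impossible. Hence $G_0=0$, then $S_0=0$ by Eq.~(12), and $N_0=0$ by Eq.~(13). This is the second result: \emph{for inputs of Regge form, $F_2$ at a single $Q^2>Q_0^2$ determines the gluon, singlet and nonsinglet parts, and therefore $F_L$, exactly.} It is a uniqueness statement, and we claim no stability for it beyond Eq.~(19).

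We next include higher orders, with splitting matrix $aP+a^2P_1+\cdots$. Let $C_2=(1,0)+aC_2^{(1)}+\cdots$ and $C_L=(c_q,c_g)+aC_L^{(1)}+\cdots$ be the singlet coefficient functions of $F_2$ and $L$. We assume two properties which hold at the calculated orders [17]. Each term, singlet or nonsinglet, is analytic in the strip apart from a pole at $\omega=0$. Up to powers of $\ln|\omega|$, it is no larger at infinity than the lowest nonzero term of the same function.

The standard solution [18] is
\begin{equation}
\binom{\hat S}{\hat G}=U(a)\,e^{Pt}\,U(a_0)^{-1}\binom{\hat S_0}{\hat G_0},\quad t=\frac1b\ln\frac{a_0}a,\tag{21}
\end{equation}
where $U=\sum_{j\ge0}a^jU_j$, $U_0=1$, and
\begin{equation}
[U_j,P]-jb\,U_j=\sum_{i=1}^j\tilde P_i\,U_{j-i}.\tag{22}
\end{equation}
Here $\tilde P_i$ is $P_i$ plus a constant linear combination of lower-order matrices, fixed by the beta function. Solving Eq.~(22) introduces only the denominators $jb$ and $D-j^2b^2$. By Eq.~(9) they do not vanish on the imaginary axis, and $D$ is large near $0$ and near infinity. Up to any given order, the $U_j$ are therefore analytic in a narrower strip except for a pole at the origin. Up to logarithms, their diagonal entries are $O(1)$ and their off-diagonal entries are $O(1/\omega)$, since Eq.~(22) preserves this pattern.

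With the eigenvector $e_+=(P_{qg}/z,1)^T$, define the formal series
\begin{equation}
\hat K(a)=\frac{C_LU(a)\,e_+}{C_2U(a)\,e_+}=\hat K+a\hat K_1+a^2\hat K_2+\cdots .\tag{23}
\end{equation}
The leading term $P_{qg}/z$ of the denominator has no zero in the punctured strip. Up to logarithms, the numerator is $O(\omega^{-2})$ and the denominator is of order $\omega^{-1}$. Each $\hat K_j$ thus obeys the hypotheses of Eq.~(16), with at most a pole at the origin.

By construction, $(C_L-\hat K(a)C_2)U(a)$ annihilates $e_+$. The remainder $\hat L-\hat K(a)\hat F_2$ therefore contains only the exponentials $e^{\lambda_-t}$ and $e^{P_{qq}t}$, which are regular at $\omega=0$. Their coefficients have at most a pole there and are $O(1/\omega)$ up to logarithms. Equation (16) gives the third result: \emph{with the kernel (23), the coefficient of each power $a^ia_0^j$ in the remainder is bounded by $M$ times a polynomial in $\ln(1/x)$.}

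At next-to-leading order the kernel is explicit. Put $\ell_-=(1,-P_{qg}/z)$. Then $(c_q,c_g)-\hat K(1,0)=-hz\ell_-$, and Eq.~(22) gives $(\delta-b)\ell_-U_1e_+=\ell_-P_1e_+$. Hence
\begin{equation}
\hat K_1=\frac z{P_{qg}}\Big[\big(C_L^{(1)}-\hat KC_2^{(1)}\big)e_+-\frac{hz\,\ell_-P_1e_+}{\delta-b}\Big].\tag{24}
\end{equation}

We now return to LO and turn to the nuclear ratios. Let the free-nucleon inputs be nonnegative and bounded. We assume that they are flat at small $x$: $S_0^p$ and $G_0^p$ differ from constants by functions integrable in $Y$, and the constant in $G_0^p+\frac49S_0^p$ is positive. The nuclear input is obtained by multiplying each flavor and the gluon by an \emph{arbitrary} measurable function with values in $[r_1,r_2]$, $r_1\ge0$. Then $S_0^A=R_sS_0^p$ and $G_0^A=R_gG_0^p$, with $R_s$ and $R_g$ in the same range. We set
\[
c=6t,\qquad\sigma=\sqrt{cY},\qquad\omega_*=\sqrt{c/Y},
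\]
and let $Y\to\infty$. All error terms below are uniform in the nuclear modification.

Apply Eq.~(16) to Eqs.~(13) and (15). The terms without $e^{\lambda_+t}$ contribute $O(Y)$. For $F_2$ this uses $(z/\delta)e^{\lambda_-t}-e^{P_{qq}t}=O(\omega^{-2})$ and the unit mass of the nonsinglet kernel. With $f_s=S_0$ and $f_g=G_0$ we obtain
\begin{equation}
L(Y)=\sum_{j=s,g}\int_0^Y\!dY'\phi_{Lj}(Y-Y')f_j(Y')+O(Y),\tag{25}
\end{equation}
and the same formula for $F_2$ with $\phi_{2j}$. Here $\phi_{Lj}(y)$ and $\phi_{2j}(y)$ are the residues at the origin of $e^{\omega y+c/\omega}A_j$ and $e^{\omega y+c/\omega}A_j/\hat K$, where
\[
A_g=\frac{\hat KP_{qg}}\delta\,e^{(\lambda_+-6/\omega)t},\qquad A_s=\frac{P_{gq}}zA_g .
\]
Both functions are analytic at the origin, with $A_s(0)=\frac49A_g(0)>0$.

The residue of $\omega^ne^{\omega y+c/\omega}$ is $(c/y)^{(n+1)/2}I_{n+1}(2\sqrt{cy})$. We expand $A_j$ and $A_j/\hat K$ in powers of $\omega$ and use the asymptotic series of the Bessel functions, bounding the tails by $I_{n+1}\le I_n$. This gives
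\begin{align}
\phi_{Lj}&=B_j\,y^{-3/4}e^{2\sqrt{cy}}\big[1+\alpha_jy^{-1/2}+O(y^{-1})\big],\notag\\
\frac{\phi_{2j}}{\phi_{Lj}}&=\frac16\sqrt{\frac cy}\,\big[1+\beta y^{-1/2}+O(y^{-1})\big],\tag{26}
\end{align}
with $B_s=\frac49B_g>0$. The constant $\beta$ does not depend on $j$, because the factor $1/\hat K$ is common to both partons.

We compare $F_L$ at $x$ with $F_2$ at $\xi x$, for $\omega_*|\ln\xi|$ bounded. Put $w=\omega_*Y'$, so that $y=Y-Y'=Y(1-w/\sigma)$. By Eq.~(26) and the concavity of $\sqrt y$, each integrand is at most $O(\sigma^{5/2}e^{-w/2})$ in units of its kernel at $Y'=0$. The region $w>10\ln\sigma$ thus has relative weight $O(\sigma^{-2})$ and can be dropped. In the remaining region Eq.~(26) yields
\begin{equation}
\frac{\phi_{Lj}(y)}{\phi_{Lg}(Y)}=\frac{B_j}{B_g}\,e^{-w}\Big[1+O\Big(\frac{1+w^2}\sigma\Big)\Big],\tag{27}
\end{equation}
\begin{equation}
\frac{\phi_{2j}(y-\ln\xi)}{\phi_{Lj}(y)}=Z\Big[1+\frac{\zeta w}{2\sigma}+O\Big(\frac{1+w^2}{\sigma^2}\Big)\Big],\tag{28}
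\end{equation}
where $\zeta=1-\omega_*\ln\xi$, and $Z$ is independent of $w$ and $j$. The two terms of $\zeta$ come from the factors $y^{-1/2}$ and $\exp(-\sqrt{c/y}\,\ln\xi)$. All other factors vary with $w$ only at order $\sigma^{-2}$.

Let $\langle\cdot\rangle$ be the average over $(j,w)$ in this region with weight $\phi_{Lj}f_j^p$. Then $R^A_{F_L}=\langle R_j\rangle+O(\sigma^{-2})$, and Eq.~(28) gives
\begin{equation}
R^A_{F_2}(\xi x)-R^A_{F_L}(x)=\frac\zeta{2\sigma}\big\langle R_j\,(w-\langle w\rangle)\big\rangle+O(\sigma^{-2}).\tag{29}
\end{equation}
The modulus of this covariance is at most $\frac12(r_2-r_1)\langle|w-\langle w\rangle|\rangle$. Equality holds when $R_j$ jumps between $r_1$ and $r_2$ at $w=\langle w\rangle$.

By Eq.~(27), $w$ is distributed as $e^{-w}dw$ up to corrections of order $1/\sigma$ in these averages. The integrable departure of the input from flatness also contributes only $O(\omega_*)=O(1/\sigma)$. Since $\int_0^\infty|w-1|e^{-w}dw=2/e$, we find the fourth result:
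\begin{multline}
\sup\big|R^A_{F_L}(x)-R^A_{F_2}(\xi x)\big|\\
=\frac{r_2-r_1}{2e\,\sigma}\,\big|1-\omega_*\ln\xi\big|+O(\sigma^{-2}),\tag{30}
\end{multline}
\emph{where the supremum runs over all nuclear modifications with values in $[r_1,r_2]$.} Prescribing the modification above any fixed $x_0$ does not change Eq.~(30), since that region has weight $O(1/\sigma)$.

Evolution therefore forces the two ratios to merge at small $x$, whatever the shape of the shadowing. For any constant $\xi$, including the value $1.25$ of Eq.~(2), the worst-case error is asymptotically $(r_2-r_1)/(2e\sigma)$, the same as with no rescaling. This term is removed by an $x$-dependent rescaling:
\begin{equation}
R^A_{F_L}(x)=R^A_{F_2}\Big(x\,e^{\sqrt{Y/6t}}\Big)+O\Big(\frac1Y\Big).\tag{31}
\end{equation}
By Eqs.~(26) and (27), the exponent equals $\pi F_L^p/(3\alpha_sF_2^p)+O(1)$. It can thus be taken from nucleon data with no loss of accuracy.

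Equations (25)--(27) also show that $L^p\sim\mathrm{const}\cdot Y^{-1/4}e^{2\sigma}$. Dividing Eq.~(18) for the nucleus by the same equation for the nucleon, we obtain the much more accurate formula
\begin{equation}
R^A_{F_L}=\frac{K*(R^A_{F_2}F_2^p)}{K*F_2^p}+O\big(Y^{5/4}e^{-2\sqrt{6tY}}\big),\tag{32}
\end{equation}
where $*$ is convolution in $Y$ and all quantities refer to the same $Q^2$.

In conclusion, the slope of $F_2$ is not needed to obtain $F_L^A$ at small $x$. One universal kernel acting on $F_2^A$ at a single scale gives it, with a remainder of optimal order and without a model of shadowing. The fixed uncertainty of Eq.~(2) is replaced by errors that vanish as $Y^{-1/2}$, $Y^{-1}$ and $Y^{5/4}e^{-2\sqrt{6tY}}$ in Eqs.~(30), (31) and (32).

These results hold within collinear factorization. They do not resum small-$x$ logarithms or include saturation, and the bounds on the remainder assume bounded inputs. Equations (18) and (19) are valid at every $x$, but Eqs.~(30)--(32) are asymptotic, and we have not evaluated their corrections numerically. At the Electron-Ion Collider $\sigma$ will be moderate, so the explicit quark term in Eq.~(19) should be kept there.

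\section*{References}
\noindent
1. A. M. Cooper-Sarkar et al., Z. Phys. C {\bf39}, 281 (1988).\\
2. K. Prytz, Phys. Lett. B {\bf311}, 286 (1993).\\
3. G. R. Boroun, arXiv:2409.11154.\\
4. W.-T. Deng, X.-N. Wang and R. Xu, Phys. Rev. C {\bf83}, 014915 (2011).\\
5. A. V. Kotikov and G. Parente, arXiv:hep-ph/9605207.\\
6. S. Catani, Z. Phys. C {\bf75}, 665 (1997); J. Bl\"umlein, V. Ravindran and W. L. van Neerven, Nucl. Phys. B {\bf586}, 349 (2000).\\
7. L. P. Kaptari, A. V. Kotikov, N. Yu. Chernikova and P. Zhang, arXiv:1904.04405.\\
8. T. Lappi, H. M\"antysaari, H. Paukkunen and M. Tevio, Eur. Phys. J. C {\bf84}, 84 (2024); arXiv:2412.09589.\\
9. G. R. Boroun, L. Durand and P. Ha, arXiv:2605.08940.\\
10. E. R. Cazaroto, F. Carvalho, V. P. Goncalves and F. S. Navarra, Phys. Lett. B {\bf669}, 331 (2008); N. Armesto, H. Paukkunen, C. A. Salgado and K. Tywoniuk, arXiv:1005.2035.\\
11. C. L\'opez and F. J. Yndur\'ain, Nucl. Phys. B {\bf171}, 231 (1980).\\
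12. A. De R\'ujula et al., Phys. Rev. D {\bf10}, 1649 (1974); R. D. Ball and S. Forte, Phys. Lett. B {\bf335}, 77 (1994).\\
13. A. V. Kotikov and G. Parente, Nucl. Phys. B {\bf549}, 242 (1999).\\
14. For applications to $F_L$ and to nuclei, see {\it The asymptotic behaviour of $F_L$ in the double scaling limit}, arXiv:hep-ph/9607232; {\it An analysis of the asymptotic limit of gluon shadowing}, arXiv:hep-ph/0003235; {\it Shadowing and antishadowing in the rescaling model}, arXiv:2404.07071.\\
15. G. Altarelli, R. D. Ball and S. Forte, Nucl. Phys. B {\bf799}, 199 (2008).\\
16. G. Altarelli and G. Parisi, Nucl. Phys. B {\bf126}, 298 (1977); G. Altarelli and G. Martinelli, Phys. Lett. B {\bf76}, 89 (1978).\\
17. A. Vogt, S. Moch and J. A. M. Vermaseren, Nucl. Phys. B {\bf691}, 129 (2004); J. A. M. Vermaseren, A. Vogt and S. Moch, Nucl. Phys. B {\bf724}, 3 (2005).\\
18. A. Vogt, Comput. Phys. Commun. {\bf170}, 65 (2005).

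\end{document}
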